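\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathfrak{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[$L$-functions with large partial sums]{$L$-functions with large partial sums and the number of zeros that such sums force}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Granville and Soundararajan, and then Kerr, Klurman, and Thorner, showed that a large partial sum of the coefficients of an $L$-function forces many zeros off the critical line. We prove that such sums do occur in Soundararajan's class of $L$-functions, in every large degree and at all lengths up to nearly the square root of the conductor $\CC$. We also find the least number of zeros that they force. A large sum of length $x=\CC^{\epsilon}$ forces $(1+o(1))r(\log x)/\log(1/\epsilon)$ zeros with real part above $1-r$, and there are $L$-functions with no more than this. The constructions use the recent zero-free half-plane for $\zeta(s)$.
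\end{abstract}
\maketitle

\section{Introduction and statement of the main results}

Let $\chi$ be a primitive quadratic character modulo $q$. Granville and Soundararajan \cite{GS} proved that if $\sum_{n\leq q^{\epsilon}}\chi(n)$ shows almost no cancellation, then $\gg\epsilon^2\log q$ zeros $\beta+i\gamma$ of $L(s,\chi)$ satisfy $\beta\geq\frac34$ and $|\gamma|\leq\frac14$. They expected that $\epsilon^2$ could be replaced by $\epsilon^{1+\delta}$. Frechette, Gerbelli-Gauthier, Hamieh, and Tanabe \cite{FGHT} treated holomorphic eigenforms. Kerr, Klurman, and Thorner \cite{KKT} obtained the proportion $\epsilon^{1+\delta}$ throughout the following class, which is due to Soundararajan \cite{Sound}.

The class $\mathfrak{S}(m)$ consists of the Euler products
\[
L(s,\pi)=\sum_{n=1}^{\infty}\frac{\lambda_{\pi}(n)}{n^s}=\prod_p\prod_{j=1}^m\Big(1-\frac{\alpha_{j,\pi}(p)}{p^s}\Big)^{-1},
\]
absolutely convergent for $\re(s)>1$, with three properties. First, the function
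\[
\Lambda(s,\pi)=q_{\pi}^{s/2}\prod_{j=1}^m\Gamma\Big(\frac{s+\mu_{\pi}(j)}{2}\Big)L(s,\pi)
\]
is entire of order $1$, and $\Lambda(s,\pi)=W(\pi)\overline{\Lambda(1-\bar s,\pi)}$ with $|W(\pi)|=1$. Second, $|\alpha_{j,\pi}(p)|\leq p^{1-1/m}$ and $\re(\mu_{\pi}(j))\geq-1+1/m$. Third, the numbers $a_{\pi}(p^k)=\sum_j\alpha_{j,\pi}(p)^k$ obey the weak Ramanujan bound
\begin{equation}\label{eq:WR}
\sum_{x<n\leq ex}\frac{|a_{\pi}(n)|^2\Lambda(n)}{n}\leq\kappa^2+\frac{A_0}{\log ex}\qquad(x\geq1).
\end{equation}
We write
\[
\CC=q_{\pi}\prod_{j=1}^m(|\mu_{\pi}(j)|+3),\qquad S(x,\pi)=\sum_{n\leq x}\lambda_{\pi}(n).
\]

The main theorem of \cite{KKT} concerns a sum $S(x,\pi)$, with $x=\CC^{\epsilon}$, that is within a small power of $\log x$ of the trivial bound $x(\log x)^{\kappa-1}$. For a range of radii $r$, it produces $\gg_{\delta}\epsilon^{\delta}r\log x$ zeros in a disc of radius $r$ centered on the line $\re(s)=1$. This leaves two questions. Can such a sum occur at all? If it can, how many zeros does it really force?

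A Riemann hypothesis for $\mathfrak{S}(m)$ would give a negative answer to the first question. For Dirichlet characters the answer is indeed negative, by the zero-free half-plane in \cite{OAI}. We show that in large degree the answer is positive, and we answer the second question asymptotically.

Fix $\vartheta\in[\frac12,1)$ such that
\begin{equation}\label{eq:theta}
\zeta(s)\neq0\quad\text{for }\re(s)>\vartheta.
\end{equation}
Our constructions work when $m>2/(1-\vartheta)$. The preprint \cite{OAI} gives $\vartheta=\frac78$, which allows every $m\geq17$. The proof of the Riemann hypothesis announced by Alp\"oge \cite{Alpoge} gives $\vartheta=\frac12$, which allows every $m\geq5$. See \cite[Section 1]{Sono} for the status of these works. We use them only through \eqref{eq:theta}.

For a sequence $a(p)\in[-2,2]$ and a real number $q>1$, put
\[
\EE(s,a)=\prod_p\Big(1-\frac{a(p)}{p^s}+\frac{1}{p^{2s}}\Big)^{-1}\Big(1-\frac{1}{p^{(m-2)s}}\Big)^{-1},\qquad\Gamma_q(s)=q^{s/2}\Gamma(s/2)^m.
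\]
Let $\mathfrak{T}(m,q)$ be the set of $L(s,\pi)=\EE(s,a)$ such that $|a(p)|\leq1+1/(2\log p)$ for all $p$, and such that $\Gamma_q(s)L(s,\pi)$ is entire of order $1$ and invariant under $s\mapsto1-s$. These $L$-functions are self-dual, they have $\lambda_{\pi}(p)=a(p)$, and all of their parameters $\alpha_{j,\pi}(p)$ have modulus $1$. They satisfy \eqref{eq:WR} with $\kappa=1$ and $A_0\ll m^2$. Hence they lie in $\mathfrak{S}(m)$, with $\CC=3^mq$.

\begin{theorem}\label{thm:exist}
Let $m>2/(1-\vartheta)$ and $0<\eta<\frac1{10}$. There exists $c>0$ such that, for every sufficiently large $q$, some $L(s,\pi)\in\mathfrak{T}(m,q)$ satisfies
\begin{align*}
S(x,\pi)&\geq cx&&\text{for all }x\in[\CC^{\eta},\CC^{\frac12-\eta}],\\
|\lambda_{\pi}(p)-1|&\leq\CC^{-c}&&\text{for all }p\leq\CC^{\frac{1}{2\sqrt e}-\eta}.
\end{align*}
\end{theorem}

The convexity bound gives cancellation once $x\geq\CC^{1/2+\eta}$, so the exponent $\frac12$ is best possible. The exponent $1/(2\sqrt e)$ is the one in Vinogradov's bound for the least quadratic nonresidue. Thus the analogues of Vinogradov's conjecture and of Burgess's theorem are both false in $\mathfrak{S}(m)$, even under the full Ramanujan bound. So is the Riemann hypothesis.

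Our next two theorems determine the number of zeros. All zeros $\rho=\beta+i\gamma$ are counted with multiplicity. The first theorem holds in every degree and does not use \eqref{eq:theta}.

\begin{theorem}\label{thm:lower}
Let $m\geq1$ and $\eta>0$. There exist $T,\epsilon_0>0$ such that for each $\epsilon\in(0,\epsilon_0]$, the following holds with some $c=c(\epsilon,\eta,m,\kappa,A_0)>0$. Let $L(s,\pi)\in\mathfrak{S}(m)$ with $\CC\geq1/c$, let $x=\CC^{\epsilon}$, and suppose that
\[
\frac{\log\log\CC}{c^2\log\CC}\leq r\leq\frac12,\qquad|S(x,\pi)|\geq x^{1-cr}.
\]
Then there exists $\phi\in[-x,x]$ such that
\begin{align}
\#\{\rho\colon L(\rho,\pi)=0,~|1+i\phi-\rho|<r\}&\geq\Big(\frac{\pi}{4}-\eta\Big)\frac{r\log x}{\log(1/\epsilon)},\label{eq:disc}\\
\#\{\rho\colon L(\rho,\pi)=0,~\beta>1-r,~|\gamma-\phi|<Tr\}&\geq(1-\eta)\frac{r\log x}{\log(1/\epsilon)}.\label{eq:box}
\end{align}
\end{theorem}

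\begin{theorem}\label{thm:sharp}
Let $m>2/(1-\vartheta)$, $0<r<1-\vartheta$, and $\eta>0$. There exist $c,\epsilon_0>0$ such that the following holds. If $\epsilon\in(0,\epsilon_0]$, $q$ is sufficiently large, and $x=\CC^{\epsilon}$, then some $L(s,\pi)\in\mathfrak{T}(m,q)$ satisfies $S(x,\pi)\geq cx$ and
\begin{equation}\label{eq:sharp}
\#\{\rho\colon L(\rho,\pi)=0,~\beta\geq1-r\}\leq(1+\eta)\frac{r\log x}{\log(1/\epsilon)}.
\end{equation}
\end{theorem}

The count in \eqref{eq:sharp} includes the zeros at \emph{all} heights. Thus the constant in \eqref{eq:box} is optimal, and no enlargement of the window improves it. The proportion $\epsilon^{1+\delta}$ in \cite{KKT} can be raised to $\epsilon/\log(1/\epsilon)$ and no further. In particular, the main theorem of \cite{KKT} becomes false when $\delta=0$.

\begin{remark}
The hypothesis of Theorem \ref{thm:lower} allows $S(x,\pi)$ to be smaller than $x$ by a small power. On the other hand, \cite{KKT} locates $\phi$ more precisely and lets $\epsilon$ tend to zero at an explicit rate.
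\end{remark}

\begin{remark}
Our examples are not automorphic, since they have large conductor and no ramified prime. We do not prove cancellation in $S(\CC^{\epsilon},\pi)$ for automorphic $\pi$ of degree at least $2$, and we do not decide whether large sums occur in $\mathfrak{S}(m)$ for $m=2,3,4$. Theorem \ref{thm:exist} shows that a proof of cancellation in all degrees must use more than the Euler product, the Ramanujan bound, and the functional equation of $L(s,\pi)$.
\end{remark}

The proofs have three components. In Section \ref{sec:lower}, we pass to a subharmonic limit of $\log|L|/\log\CC$. If there are few zeros, then their density, as seen from the line $\re(s)=1$, is nonnegative and nearly band-limited. The constant in \eqref{eq:box} comes from the classical extremal property of the Fej\'er kernel. The step from a large sum to a large value of $L$ follows \cite{GS}.

In Section \ref{sec:FE}, we show that an Euler product that obeys a subconvex bound can be perturbed so that it satisfies an exact functional equation. We alternate two operations. An approximate functional equation imposes the symmetry, and replacing an integral by a sum over primes restores the Euler product. The first operation resembles Gonek's symmetrization of finite Euler products \cite{Gonek}. The second is analogous to the discretization of Beurling systems by Diamond, Montgomery, and Vorhauer \cite{DMV}, except that we must use the rational primes.

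In Sections \ref{sec:exist} and \ref{sec:sharp}, we construct the Euler products to be perturbed. The model in Section \ref{sec:exist} was studied, as a hypothetical Dirichlet $L$-function, by Heath-Brown (see the appendix of \cite{DMV}) and by Banks and Makarov \cite{BM}. In Section \ref{sec:sharp}, we deform it so that the density of its zeros becomes a Fej\'er kernel.

Throughout, $s=\sigma+it$ and $\tau=|t|+2$. A function is holomorphic on a closed set if it is holomorphic on a neighborhood of that set.

\section{Large partial sums and subharmonic functions}\label{sec:lower}

\subsection{Preliminary estimates}

Let $L(s,\pi)\in\mathfrak{S}(m)$. With constants depending on $m$, $\kappa$, and $A_0$, we have
\begin{align}
|\log L(s,\pi)|&\leq\kappa\log\frac{1}{\sigma-1}+O(1)&&(1<\sigma\leq2),\label{eq:right}\\
\sum_{x<n\leq x+y}|\lambda_{\pi}(n)|&\ll(xy)^{1/2}(\log x)^{\kappa^2/2}&&(x\geq2,~1\leq y\leq x),\label{eq:short}\\
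L(s,\pi)&\ll(\CC\tau^m)^{\max\{1-\sigma,0\}/2}(\log\CC\tau)^{\kappa}&&(\sigma\geq\tfrac12).\label{eq:convex}
\end{align}
The first two bounds are in \cite[Section 3]{Sound}; see also \cite[Lemmas 2.2 and 2.3]{KKT}. The third is the convexity bound. It follows from \eqref{eq:right}, the functional equation, and the Phragm\'en--Lindel\"of principle.

The Riesz measure of a subharmonic function $u$ is $\frac{1}{2\pi}\Delta u$. When $u=\log|f|$ with $f$ holomorphic, this measure counts the zeros of $f$. We use the following compactness theorem.

\begin{lemma}[{\cite[Theorem 4.1.9]{Hor}}]\label{lem:compact}
Let $u_j$ be subharmonic functions on a domain that are locally uniformly bounded above and do not tend to $-\infty$ locally uniformly. Then a subsequence converges in $L^1_{\mathrm{loc}}$ to a subharmonic function $u$. Along this subsequence, the Riesz measures converge weakly, and $\limsup u_j(z)\leq u(z)$ for every $z$.
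\end{lemma}

\subsection{An extremal problem}

\begin{lemma}\label{lem:extremal}
Let $U\leq1$ be subharmonic on the strip $|\re(z)|<1$. Suppose that $U=0$ for $\re(z)<0$, and that its Riesz measure $\mu$ has total mass $M\leq1$. If $0<\eta\leq\frac14$, $k\geq2$, and $\xi=\re(z)\in(0,\frac12]$, then
\[
\frac{U(z)}{\xi}\leq kM\big(1+O(e^{-k/2})\big)+O_{\eta}\big(ke^{-(1-\eta)k}+\xi\big).
\]
\end{lemma}

\begin{proof}
The measure $\mu$ is supported in $\re(\rho)\geq0$. For real $y_0$, the function
\[
v(z)=U(z)-\int\log\frac{|z-\rho|}{|-1+iy_0-\rho|}\,d\mu(\rho)
\]
is harmonic on the strip. The holomorphic function $f=2\partial v/\partial z$ does not depend on $y_0$. On the disc $|z-iy_0|\leq1-\eta/2$, both terms in $v$ have $L^1$ norm $O_{\eta}(1)$; for $U$, this follows from Lemma \ref{lem:compact}. Therefore $f,f'\ll_{\eta}1$ for $|\re(z)|\leq1-\eta$. Since $U$ vanishes on the left half of the strip,
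\begin{equation}\label{eq:f}
f(z)=\int\frac{d\mu(\rho)}{\rho-z}\qquad(\re(z)<0).
\end{equation}
By continuity, $\re(f)\geq0$ on the imaginary axis.

After a vertical translation, we may take $z=\xi$. Since $|\xi-\rho|\leq|-\xi-\rho|$ on the support of $\mu$, we have
\begin{equation}\label{eq:Uf}
U(\xi)=U(\xi)-U(-\xi)\leq v(\xi)-v(-\xi)=2\xi\re f(0)+O_{\eta}(\xi^2).
\end{equation}
Now integrate
\[
\frac{1}{2\pi i}\cdot\frac{kf(z)}{(e^{kz}-1)(1-z^2)}
\]
around the strip $-\frac12\leq\re(z)\leq1-\eta$. The pole at $z_n=2\pi in/k$ contributes $f(z_n)/(1+|z_n|^2)$, so the real part of the integral is at least $\re f(0)$. The right edge contributes $O_{\eta}(ke^{-(1-\eta)k})$. On the left edge we have $|f|\leq2M$, and by \eqref{eq:f} its contribution is
\[
\frac{k}{2\pi i}\int_{(-1/2)}\frac{f(z)}{1-z^2}\,dz+O(kMe^{-k/2})=\frac k2\int\frac{d\mu(\rho)}{1+\rho}+O(kMe^{-k/2}).
\]
The last integral has modulus at most $M$. Inserting the resulting bound for $\re f(0)$ into \eqref{eq:Uf} proves the lemma.
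\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}

We may assume that $\epsilon\leq1/(2m)$. We first find a large value of $L(s,\pi)$. Put $\Delta=x^{-3cr}$ and $d=\epsilon^2r$. By Mellin inversion and \eqref{eq:short},
\[
\frac{1}{2\pi i}\int_{(2)}L(s,\pi)\frac{x^s}{s}\Big(\frac{e^{\Delta s}-1}{\Delta s}\Big)^2ds=S(x,\pi)+O\big(x^{1-3cr/2}(\log x)^{\kappa^2/2}\big).
\]
Since $x^{cr}\geq(\log\CC)^{\epsilon/c}$, the right side has modulus at least $\frac12x^{1-cr}$ when $c$ is small. Move the contour to $\sigma=1-d$. For $|t|\geq x$, the bound \eqref{eq:convex} gives $L(s,\pi)\ll_{\epsilon}|t|^{1/2}$, so this range contributes $O_{\epsilon}(1)$. Hence there exists $\phi\in[-x,x]$ with
\begin{equation}\label{eq:large}
|L(1-d+i\phi,\pi)|\gg x^{d-cr}/\log x.
\end{equation}

Let $\mathcal{D}$ be either the unit disc or the rectangle $|\re(z)|<1$, $|\im(z)|<T$. Let $\Phi$ map $\mathcal{D}$ conformally onto the strip $|\re(z)|<1$, with $\Phi(0)=0$ and $\Phi'(0)>0$. By symmetry, $\Phi$ preserves both axes and the sign of the real part. For the disc, $\Phi(z)=\frac4\pi\arctan z$. For the rectangle, $\Phi'(0)\to1$ as $T\to\infty$. It therefore suffices to show, for $0<\eta\leq\frac14$ and small $\epsilon$, that the number of zeros in $1+i\phi-r\mathcal{D}$ is at least $M_0r\log\CC$, where
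\[
M_0=\frac{(1-3\eta)\epsilon}{\Phi'(0)\log(1/\epsilon)}.
\]

Fix $\epsilon$, and suppose that this fails for a sequence of $L$-functions with $c\to0$. On $\mathcal{D}$, consider the subharmonic functions
\[
\frac{\log|L(1+i\phi-rz,\pi)|}{r\log\CC}.
\]
Along the sequence, $\log\log\CC=o(r\log\CC)$. These functions are therefore at most $1+o(1)$ by \eqref{eq:convex}, and they tend to $0$ locally uniformly on $\re(z)<0$ by \eqref{eq:right}. Let $u$ be a limit given by Lemma \ref{lem:compact}. Then $u\leq1$, $u=0$ for $\re(z)<0$, and the Riesz mass of $u$ is at most $M_0$. By \eqref{eq:large}, we have $u(\epsilon^2)\geq\epsilon^3$.

Apply Lemma \ref{lem:extremal} to $u\circ\Phi^{-1}$ at the point $\Phi(\epsilon^2)\sim\Phi'(0)\epsilon^2$, with $k=(1+2\eta)\log(1/\epsilon)$. Since $(1-\eta)(1+2\eta)>1$, we obtain
\[
\frac{\epsilon}{\Phi'(0)}\leq(1+2\eta)(1-3\eta)\frac{\epsilon}{\Phi'(0)}+o(\epsilon)\qquad(\epsilon\to0),
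\]
where the error depends only on $\eta$ and $\mathcal{D}$. This is false when $\epsilon$ is small. \qed

\section{Imposing the functional equation}\label{sec:FE}

\subsection{Notation and hypotheses}

For the rest of the paper, fix $m>2/(1-\vartheta)$, together with $\sigma_0\in(\vartheta,1)$ and $\nu\in(0,\frac13]$ such that
\begin{equation}\label{eq:sigma0}
m(1-\sigma_0)/2\geq1+7\nu.
\end{equation}
We may take $\sigma_0$ as close to $\vartheta$, and $\nu$ as small, as we wish. Implied constants may depend on all fixed parameters. The number $q$ is large in terms of them, and $o(1)$ refers to $q\to\infty$. Put
\[
\LL=\log q,\qquad h=\LL^{-5/4},\qquad\beta_0=\frac{\sigma_0-\vartheta}{2},\qquad V(s)=(q\tau^m)^{\frac{\sigma_0-\sigma}{2}},\qquad K(z)=\frac{e^{z^2}}{z}.
\]
Let $\HH$ be the space of functions that are holomorphic on $\sigma\geq\sigma_0$, real on the real axis, and of polynomial growth in each vertical strip. The goal of this section is the following result.

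\begin{proposition}\label{prop:FE}
Fix $\delta>0$. Suppose that $|a(p)|\leq1+1/(4\log p)$ for all $p$, and that $G(s)=\EE(s,a)$ continues to an element of $\HH$ with
\[
|G(s)|\leq M\tau^{\nu}\quad(\sigma_0\leq\sigma\leq1),\qquad|G(s)|\geq\LL^{-1}\tau^{-\nu}\quad(|\sigma-1|\leq h),
\]
where $M\leq q^{(1-\sigma_0)/2-\delta}$. Then there exists $L(s,\pi)=\EE(s,a^*)\in\mathfrak{T}(m,q)$ such that $|a^*(p)-a(p)|\leq q^{-\delta/2}/\log p$ for all $p$ and
\[
L(s,\pi)=\begin{cases}
e^{D(s)}\big(G(s)+O(M\LL^2\tau^{4\nu}V(s))\big)&\text{if }\sigma_0<\sigma\leq1,\\
e^{U(s)}G(s)&\text{if }\sigma\geq1,
\end{cases}
\]
where $|D(s)|$ and $|U(s)|$ are at most $q^{-\delta/2}\log\tau$.
\end{proposition}

\subsection{Preliminary estimates}

We need two standard consequences of \eqref{eq:theta}; see \cite[Theorem 9.6(A) and the proof of Theorem 14.2]{Tit}. The function
\[
Z(s)=\sum_p\frac{\log p}{p^s}-\frac{1}{s-1}
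\]
is holomorphic for $\sigma>\vartheta$, and
\begin{equation}\label{eq:zeta}
Z(s)\ll\log\tau,\qquad\Big(\frac{s-1}{s}\zeta(s)\Big)^{\pm1}\ll\tau^{\nu/2}\qquad(\sigma\geq\vartheta+\beta_0).
\end{equation}

\begin{lemma}\label{lem:primes}
Let $|c-1|\leq\beta_0$, and suppose that $\int_{\mathbb{R}}|\ell(c+it)|\log\tau\,dt\leq\Delta$. Put
\[
\varphi(y)=\frac{1}{2\pi i}\int_{(c)}\ell(w)y^{w-1}\,dw.
\]
Then the function
\[
\sum_p\frac{\varphi(p)\log p}{p^s}-\int_1^{\infty}\frac{\varphi(y)}{y^s}\,dy\qquad(\sigma>c)
\]
continues holomorphically to $\sigma\geq\sigma_0$, where it is $O(\Delta\log\tau)$.
\end{lemma}

\begin{proof}
The function equals $\frac{1}{2\pi i}\int_{(c)}\ell(w)Z(s+1-w)\,dw$. If $\sigma\geq\sigma_0$, then $\re(s+1-w)\geq\vartheta+\beta_0$, and \eqref{eq:zeta} applies.
\end{proof}

The next lemma absorbs a factor $e^{\ell(s)}$, given only near $\sigma=1$, into an Euler product. The error that this introduces continues to the line $\sigma=\sigma_0$.

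\begin{lemma}\label{lem:absorb}
Let $\ell$ be holomorphic on $|\sigma-1|\leq h$, real on the real axis, and $O_{\ell}(\tau^{-1-\nu})$. Suppose that
\[
|\ell(s)|\leq\Delta h^{-1},\qquad\int_{\mathbb{R}}|\ell(\sigma+it)|\log\tau\,dt\leq\Delta\qquad(|\sigma-1|\leq h).
\]
There are real numbers $e(p)$, with $|e(p)|\leq\Delta h^{-2}/\log p$, that have the following property. If $a$ and $a+e$ take values in $[-2,2]$, then
\[
\EE(s,a+e)=\EE(s,a)e^{U(s)}\qquad(\sigma>1),
\]
where $U$ is holomorphic on $\sigma\geq1-h$, and $D=U-\ell$ continues holomorphically to $\sigma_0\leq\sigma\leq1$. In these regions, $U$ and $D$ are $O(\Delta h^{-1}\log\tau)$.
\end{lemma}

\begin{proof}
Define $\varphi$ as in Lemma \ref{lem:primes}. It is real, and the choices $c=1\pm h$ show that $|\varphi(y)|\leq\Delta\min\{y^h,y^{-h}\}$. Put $e(p)=\varphi(p)\log p$. The bound for $e(p)$ holds because $p^{-h}(\log p)^2\leq h^{-2}$. Expanding the Euler factors gives
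\[
U(s)=\sum_pe(p)p^{-s}+U_2(s),
\]
where $U_2$ is holomorphic on $\sigma\geq\sigma_0$ and is $\ll\sum_p|e(p)|p^{-2\sigma_0}\ll\Delta$ there. This shows that $U\ll\Delta/h$ for $\sigma\geq1$.

For $|\sigma-1|<h$, Mellin inversion gives $\ell(s)=\int_0^{\infty}\varphi(y)y^{-s}dy$. Hence
\[
D(s)=\Big(\sum_p\frac{e(p)}{p^s}-\int_1^{\infty}\frac{\varphi(y)}{y^s}\,dy\Big)-\int_0^1\frac{\varphi(y)}{y^s}\,dy+U_2(s).
\]
Lemma \ref{lem:primes} with $c=1-h$ handles the first term. The second is holomorphic and at most $\Delta/h$ in modulus for $\sigma\leq1$. Finally, $U=\ell+D$ for $1-h\leq\sigma\leq1$.
\end{proof}

We now define the symmetrization. For $E\in\HH$, put
\begin{equation}\label{eq:sym}
P(s)=\frac{1}{2\pi i}\int_{(c)}\Gamma_q(w)E(w)K(w-s)\,dw,\qquad\Sy E(s)=\frac{P(s)+P(1-s)}{\Gamma_q(s)},
\end{equation}
where $c>\max\{\sigma,\sigma_0\}$. The function $P$ is entire and bounded in vertical strips. So is $\Gamma_q\Sy E$, which is also invariant under $s\mapsto1-s$.

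\begin{lemma}\label{lem:sym}
The operator $\Sy$ maps $\HH$ to $\HH$, and $\Sy^2=\Sy$. Suppose that $E\in\HH$, $0\leq\alpha\leq1$, and $|E(s)|\leq M\tau^{\alpha}\log\tau$ for $\sigma_0\leq\sigma\leq1$. Then, uniformly in $\alpha$,
\[
\Sy E(s)-E(s)\ll M\LL\tau^{\alpha}(\log\tau)^2V(s)\qquad(\sigma_0\leq\sigma\leq2).
\]
\end{lemma}

\begin{proof}
For $c$ and $\sigma$ in a compact subset of $(0,\infty)$, Stirling's formula gives
\begin{equation}\label{eq:stirling}
\frac{\Gamma_q(c+iv)}{\Gamma_q(s)}\ll(q\tau^m)^{(c-\sigma)/2}\exp\big(O(\big||v|-|t|\big|)\big).
\end{equation}
The last factor is absorbed by the Gaussian decay of $K(w-s)$ and $K(w-1+s)$. Thus $\Sy E\in\HH$. If $\Gamma_qE$ is entire, symmetric, and bounded in vertical strips, then we may move the contour in \eqref{eq:sym} to the left and substitute $w\mapsto1-w$. Since $K$ is odd, this gives $P(s)=\Gamma_q(s)E(s)-P(1-s)$. Hence $\Sy^2=\Sy$.

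Let $d=1/\log(q\tau)$. If $\sigma\geq\sigma_0+d$, move the contours for $P(s)$ and $P(1-s)$ to $\re(w)=\sigma_0$. Since $\sigma_0>\frac12$, the only pole crossed is $w=s$, which contributes $E(s)$ to $\Sy E(s)$. By \eqref{eq:stirling}, the remaining integrals contribute $O(d^{-1}M\tau^{\alpha}(\log\tau)V(s))$. If $\sigma_0\leq\sigma<\sigma_0+d$, then $V(s)\asymp1$. In this case we use the line $\re(w)=\sigma_0+2d$ and bound $E(s)$ directly.
\end{proof}

\subsection{Proof of Proposition \ref{prop:FE}}

Put
\[
M'=M\LL^2,\qquad\epsilon_j=\LL^7q^{-\delta-j\delta/2},\qquad\nu_0=\tfrac32\nu,\qquad\nu_{j+1}=\nu_j+\epsilon_j^{1/3}.
\]
For large $q$, we have $\sum_j\epsilon_j\leq q^{-\delta/2}\leq\nu/2$ and $\nu_j\leq2\nu$. Starting from $a_0=a$, we construct sequences $a_j$ such that $G_j=\EE(\cdot,a_j)$ lies in $\HH$, and such that $F_j=\Sy G_j$ and $R_j=F_j-G_j$ satisfy
\begin{align}
|F_j(s)|&\leq M'\tau^{\nu_j}&&(\sigma_0\leq\sigma\leq1),\label{eq:Fj}\\
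|R_j(s)|&\leq M'q^{-j\delta/2}\tau^{3\nu}V(s)&&(\sigma_0\leq\sigma\leq2).\label{eq:Rj}
\end{align}
Consecutive terms will satisfy $|a_{j+1}(p)-a_j(p)|\leq\epsilon_j/\log p$ and
\begin{equation}\label{eq:step}
G_{j+1}=G_je^{U_j}\quad(\sigma\geq1-h),\qquad G_{j+1}=F_je^{D_j}\quad(\sigma_0\leq\sigma\leq1),
\end{equation}
where $|U_j|,|D_j|\leq\epsilon_j\log\tau$. All constants below are independent of $j$. For $j=0$, Lemma \ref{lem:sym} gives \eqref{eq:Fj} and \eqref{eq:Rj}.

Suppose that $a_0,\ldots,a_j$ have been constructed. For $|\sigma-1|\leq h$, we have $|G_j|\geq\LL^{-1}\tau^{-2\nu}$ by \eqref{eq:step}. Since $q^h\ll1$ and $mh/2\leq\nu$, it follows from \eqref{eq:sigma0} and \eqref{eq:Rj} that
\[
R_j(s)/G_j(s)\ll\LL^3q^{-\delta-j\delta/2}\tau^{-1-\nu}\qquad(|\sigma-1|\leq h).
\]
We may therefore apply Lemma \ref{lem:absorb} with
\[
\ell=\log(1+R_j/G_j),\qquad\Delta=\LL^4q^{-\delta-j\delta/2}.
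\]
Put $a_{j+1}=a_j+e$. Then $|a_{j+1}(p)|\leq1+1/(2\log p)<2$. Let $U_j$ and $D_j$ be the functions given by the lemma. For $1-h\leq\sigma\leq1$, we have
\[
G_{j+1}=G_je^{\ell}e^{D_j}=F_je^{D_j}.
\]
The right side continues $G_{j+1}$ to $\sigma\geq\sigma_0$. This proves \eqref{eq:step} and shows that $G_{j+1}\in\HH$.

Let $E=G_{j+1}-F_j$. Since $\Sy F_j=F_j$, we have $R_{j+1}=\Sy E-E$. For $\sigma_0\leq\sigma\leq1$,
\[
|E|=|F_j(e^{D_j}-1)|\leq M'\epsilon_j\tau^{\nu_j+\epsilon_j}\log\tau.
\]
By Lemma \ref{lem:sym}, there is a constant $c_1$ such that
\[
|R_{j+1}(s)|\leq c_1M'\LL\epsilon_j\tau^{\nu_j+\epsilon_j}(\log\tau)^2V(s)\qquad(\sigma_0\leq\sigma\leq2).
\]
This implies \eqref{eq:Rj} for $j+1$. Using $1+y^2\leq e^y$ for $y\geq0$, we also find for $\sigma_0\leq\sigma\leq1$ that
\begin{align*}
|F_{j+1}|\leq|F_je^{D_j}|+|R_{j+1}|&\leq M'\tau^{\nu_j+\epsilon_j}\big(1+c_1\LL\epsilon_j(\log\tau)^2\big)\\
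&\leq M'\tau^{\nu_j+\epsilon_j+\sqrt{c_1\LL\epsilon_j}}\leq M'\tau^{\nu_{j+1}}.
\end{align*}
This completes the induction.

Let $a^*=\lim a_j$, and write $D_{<j}=D_0+\cdots+D_{j-1}$. By \eqref{eq:step},
\[
G_j=e^{U_0+\cdots+U_{j-1}}G\quad(\sigma\geq1-h),\qquad G_j=e^{D_{<j}}\Big(G+\sum_{i<j}R_ie^{-D_{<i}}\Big)\quad(\sigma_0\leq\sigma\leq1).
\]
Hence the $G_j$ converge locally uniformly on $\sigma>\sigma_0$, with a common polynomial bound in each vertical strip. The limit $L(s,\pi)$ continues $\EE(s,a^*)$ and has the stated form.

By dominated convergence in \eqref{eq:sym}, the functions $\Gamma_qF_j$ converge locally uniformly on $\mathbb{C}$. Their limit is entire, symmetric, and bounded in vertical strips. Since $R_j\to0$, this limit is $\Gamma_q(s)L(s,\pi)$. It has order $1$ by Stirling's formula for $\sigma\geq2$ and the symmetry. Thus $L(s,\pi)\in\mathfrak{T}(m,q)$. \qed

\section{Proof of Theorem \ref{thm:exist}}\label{sec:exist}

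From now on, $z=1-s$, so that $\tau=|\im(z)|+2$. We call a function $D$ \emph{negligible} on a region if $|D(s)|\leq O(1)+o(1)\log\tau$ uniformly there.

Fix $b_0,b>0$ with $\sqrt e<b/b_0<2$. Since $\int_{b_0}^b2\,du/u>1$, there is a smooth probability density $\varpi$ that is supported on $[b_0,b]$, positive on $(b_0,b)$, and satisfies $u\varpi(u)\leq2$. Put
\[
\Pi(\xi)=\int\varpi(u)e^{\xi u}\,du,\qquad H_1(z)=1-\Pi(\LL z).
\]
Integration by parts gives
\begin{equation}\label{eq:Pi}
\Pi(\xi),\,\Pi'(\xi)\ll(1+|\xi|)^{-10}\max\{e^{b_0\re(\xi)},e^{b\re(\xi)}\}.
\end{equation}
We have $\Pi(0)=1$, $\Pi'(0)>0$, and $|\Pi(iy)|<1$ for real $y\neq0$. Since $\LL h\to0$, it follows that
\begin{equation}\label{eq:H1}
|H_1(z)|\asymp\min\{1,\LL|z|\}\qquad(|\re(z)|\leq h).
\end{equation}

Let $\psi(u)=u\sum_{j\geq1}\varpi^{*j}(u)/j$, where $*$ is additive convolution. The identity $u\varpi^{*j}=j(u\varpi)*\varpi^{*(j-1)}$ shows that $\psi=u\varpi+\varpi*\psi$. Thus $\psi=u\varpi$ on $[0,2b_0]$, while for $u>b$ the value $\psi(u)$ is an average of the values of $\psi$ on $[u-b,u-b_0]$. Hence $0\leq\psi\leq2$. Define
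\[
g(p)=1-\psi\Big(\frac{\log p}{\LL}\Big)\in[-1,1],\qquad G_1(s)=\EE(s,g).
\]

\begin{lemma}\label{lem:model}
We have $G_1(s)=\zeta(s)H_1(z)e^{D(s)}$, where $D$ is holomorphic and negligible on $\sigma\geq\sigma_0$. In particular, $G_1\in\HH$, and
\[
G_1(s)\ll\LL q^{b(1-\sigma_0)}\tau^{3\nu/4}\quad(\sigma_0\leq\sigma\leq1),\qquad|G_1(s)|\gg\tau^{-3\nu/4}\quad(|\sigma-1|\leq h).
\]
\end{lemma}

\begin{proof}
For $\sigma>1$, we have
\[
\log H_1(z)=-\sum_{j\geq1}\frac{\Pi(\LL z)^j}{j}=-\int_1^{\infty}\frac{\psi((\log y)/\LL)}{\log y}\,\frac{dy}{y^s}.
\]
On the line $\sigma=1+\beta_0$, this is $O(q^{-b_0\beta_0}\tau^{-2})$ by \eqref{eq:Pi}. By Lemma \ref{lem:primes}, the function $\sum_p(g(p)-1)p^{-s}-\log H_1(z)$ continues to a negligible function on $\sigma\geq\sigma_0$. The differences $\log G_1(s)-\sum_pg(p)p^{-s}$ and $\log\zeta(s)-\sum_pp^{-s}$ are holomorphic and bounded there. This proves the factorization.

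The zero of $H_1$ at $z=0$ cancels the pole of $\zeta$. The bounds follow from \eqref{eq:zeta}, \eqref{eq:H1}, and the estimate $H_1(z)\ll q^{b\re(z)}\min\{1,\LL|z|\}$ for $\re(z)\geq0$.
\end{proof}

\begin{lemma}\label{lem:sums}
Suppose that $L(s,\pi)=\EE(s,a)$, where $\sup_p|a(p)-g(p)|\log p=o(1)$. Uniformly for $\LL\leq x\leq q^b$, we have
\[
\frac{S(x,\pi)}{x}=\frac{\zeta(6)\zeta(m-2)}{\zeta(2)\zeta(3)}\int_{(\log x)/\LL}^{\infty}\varpi(u)\,du+o(1).
\]
\end{lemma}

\begin{proof}
Extend $g$ completely multiplicatively. An integer $n\leq q^b$ has at most one prime factor exceeding $q^{b_0}$, counted with multiplicity. If $y\leq q^b$ and $y\to\infty$, then Mertens's theorem gives
\[
\sum_{n\leq y}g(n)=\lfloor y\rfloor-\sum_{p\leq y}\psi\Big(\frac{\log p}{\LL}\Big)\Big\lfloor\frac yp\Big\rfloor=y\Big(\int_{(\log y)/\LL}^{\infty}\varpi(u)\,du+o(1)\Big).
\]
Write $\lambda_{\pi}(n)=\sum_{d\mid n}\alpha(d)g(n/d)$. Then $\alpha$ is multiplicative, $|\alpha(p)|\leq1/\log p$, and $|\alpha(p^j)|\leq2(j+1)^2$. So $\sum_d|\alpha(d)|/d$ is dominated by a convergent series that does not depend on $q$. For each fixed $p$, both $a(p)$ and $g(p)$ tend to $1$. The lemma now follows by dominated convergence, since
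\[
\sum_d\frac{\alpha(d)}{d}\to\prod_p\frac{1-p^{-1}}{(1-p^{-1}+p^{-2})(1-p^{2-m})}=\frac{\zeta(6)\zeta(m-2)}{\zeta(2)\zeta(3)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Take $b=\frac12-\frac{\eta}{2}$ and $b_0=\frac{1}{2\sqrt e}-\frac{\eta}{2}$, so that $\sqrt e<b/b_0<2$. By Lemma \ref{lem:model}, we may apply Proposition \ref{prop:FE} to $G_1$ with $M=\LL^2q^{b(1-\sigma_0)}$ and $\delta=\eta(1-\sigma_0)/4$. The resulting $L(s,\pi)$ has $|\lambda_{\pi}(p)-g(p)|\leq q^{-\delta/2}/\log p$, and $g(p)=1$ for $p\leq q^{b_0}$. Lemma \ref{lem:sums} gives the lower bound for $S(x,\pi)$.
\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

We may assume that $\eta\leq\frac1{10}$, and it suffices to prove \eqref{eq:sharp} with $1+5\eta$ in place of $1+\eta$. Take $\sigma_0<1-r$, and fix
\[
r<r_1<r_2<r_3<\min\{1-\sigma_0,(1+\eta)r\}.
\]
Take $\nu\leq(1-r_1-\sigma_0)/6$. For small $\epsilon>0$, put
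\[
b=(1+\eta)\epsilon,\qquad b_0=0.55\,b,\qquad b_1=(1+2\eta)\epsilon,\qquad k=\frac{\log(1/\epsilon)}{r_3}.
\]
We use the notation of Section \ref{sec:exist} with $\varpi(u)=\epsilon^{-1}\varpi_0(u/\epsilon)$, where $\varpi_0$ depends only on $\eta$.

\subsection{A change of variable}

Define $w(z)$ on $|\re(z)|<1$ by $w(0)=0$ and
\[
w'(z)=(1-\epsilon)e^{z^2}\Big(\frac{\sinh(kz/2)}{kz/2}\Big)^2+\frac{\epsilon}{1-z^2}.
\]
Then $w(z)=z+O_{\epsilon}(z^3)$ near $0$, and $w$ maps each axis into itself. For real $y$, we have
\begin{equation}\label{eq:mass}
w'(iy)>0,\qquad\frac{1}{2\pi}\int_{\mathbb{R}}w'(iy)\,dy\leq\frac1k+\frac{\epsilon}{2}.
\end{equation}
Note that $\re w(z)$ is the integral of $\re(w')$ along the horizontal segment from the imaginary axis to $z$. Since $|(\sinh\xi)/\xi|\leq e^{|\re(\xi)|}$, there is an absolute constant $c_2\geq2$ such that
\begin{equation}\label{eq:omega}
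b_1|\re w(z)|\leq\omega\tau^{-2}\quad(|\re(z)|\leq r_2),\qquad\text{where}\quad\omega=c_2\epsilon^{1-r_2/r_3}.
\end{equation}
We have $\omega\geq b$, and $\omega\to0$ as $\epsilon\to0$. Put $Y=q^{3\omega/(r_2-r_1)}$. We fix $\epsilon$ so small that
\begin{equation}\label{eq:small}
q^{4\omega}Y\leq q^{(1-r_1-\sigma_0)/2},\qquad\epsilon\log(1/\epsilon)\leq\eta r.
\end{equation}
Implied constants may now depend on $\epsilon$.

For $|\re(z)|\leq\frac12$, the second term of $w'$ has real part $\gg\tau^{-2}$, while the first term has Gaussian decay. Together with \eqref{eq:mass}, this shows that there exist $T_0\geq1$ and $r_0\in(0,r)$ with the following property. If
\[
\Omega=\{z\colon\re(z)>r_0,~|\im(z)|<T_0\},
\]
then
\begin{equation}\label{eq:positive}
\re w(z)>0\qquad(0<\re(z)\leq\tfrac12,~z\notin\Omega).
\end{equation}

\subsection{The deformed model}

Put
\[
B(z)=\LL^{-3}ze^{z^2}q^{b_1w(z)},\qquad A(z)=1-e^{z^2}\Pi(\LL w(z))-B(z).
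\]
Near the imaginary axis, $A$ has zeros with the density that we want. It may have many other zeros in $\Omega$, where $\re(w)$ changes sign. We first remove these.

Let $\mathcal{P}$ be the part of the boundary of $\Omega$ with $\re(z)\leq\frac12$, oriented with $\Omega$ on its left. By \eqref{eq:positive}, we have $\re(w)\gg1$ on a fixed neighborhood of $\mathcal{P}$. Since $b_1>b$, the function $J=\log(-A/B)$ is holomorphic and $O(q^{-c_3})$ on this neighborhood, for some $c_3>0$. Define
\[
I(z)=\frac{1}{2\pi i}\int_{\mathcal{P}}J(\xi)K(\xi-z)\,d\xi\qquad(|\re(z)|\leq r_2,~z\notin\mathcal{P}).
\]
The endpoints of $\mathcal{P}$ have real part $\frac12>r_2$, so we can deform $\mathcal{P}$ away from $z$ inside the neighborhood. This shows that $I(z)\ll q^{-c_3}\tau^{-4}$. It also shows that $I$ continues across $\mathcal{P}$ from each side, and that the branch from $\Omega$ exceeds the other branch by $J$. Consequently,
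\[
H_0(z)=\begin{cases}
A(z)e^{I(z)}&\text{if }z\notin\overline{\Omega},\\
-B(z)e^{I(z)}&\text{if }z\in\Omega
\end{cases}
\]
extends to a holomorphic function on $|\re(z)|\leq r_2$. It is real on the real axis, and $H_0(0)=0$. By \eqref{eq:positive},
\begin{equation}\label{eq:limit}
H_0(z)=-(1+o(1))B(z)\qquad\text{for each fixed $z$ with }0<\re(z)\leq r_2.
\end{equation}

Next, we replace $H_0$ by a function that is controlled up to $\re(z)=1-\sigma_0$. By \eqref{eq:Pi} and \eqref{eq:omega}, both $H_0-1$ and $H_1-1$ are $O(q^{\omega}\tau^{-3})$ for $|\re(z)|\leq r_2$. Thus $E_0(z)=(H_0(z)-H_1(z))/z$ is holomorphic and $O(q^{\omega}\tau^{-4})$ there. For $\re(z)>-r_2$, put
\[
H(z)=H_1(z)+\frac{z}{2\pi i}\int_{(-r_2)}E_0(\xi)Y^{z-\xi}K(z-\xi)\,d\xi.
\]
Estimating the integral directly gives
\begin{equation}\label{eq:Hupper}
H(z)\ll q^{\omega}Y\min\{1,\LL|z|\}\qquad(0\leq\re(z)\leq\tfrac12).
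\end{equation}
Moving the contour to $\re(\xi)=r_2$ and using $Y^{r_1-r_2}=q^{-3\omega}$ gives
\begin{equation}\label{eq:HH0}
H(z)=H_0(z)+O(q^{-2\omega}|z|\tau^{-4})\qquad(|\re(z)|\leq r_1).
\end{equation}

Although $H$ and $H_1$ have very different zeros, they are close on the imaginary axis.

\begin{lemma}\label{lem:close}
If $|\re(z)|\leq h$, then
\[
\frac{H(z)}{H_1(z)}-1\ll\LL^{-2}(1+\LL|z|)^{-7}+\LL^{-3}\tau^{-2}.
\]
\end{lemma}

\begin{proof}
In this strip, $\re(\LL w(z))=o(1)$ and $|w(z)|\gg\min\{1,|z|\}$. We claim that
\[
\Pi(\LL z)-e^{z^2}\Pi(\LL w(z))\ll|z|^2(1+\LL|z|)^{-9}.
\]
If $|z|$ is less than a small constant, then \eqref{eq:Pi} and $w(z)=z+O(z^3)$ bound the left side by $O((\LL|z|^3+|z|^2)(1+\LL|z|)^{-10})$. Otherwise, each of the two terms is $O((\LL|z|)^{-10})$. This proves the claim.

Dividing by \eqref{eq:H1}, and using $B/H_1\ll\LL^{-3}\tau^{-2}$, we obtain the lemma with $A$ in place of $H$. The factor $e^{I(z)}$ and the error in \eqref{eq:HH0} contribute $O((q^{-c_3}+q^{-2\omega})\tau^{-2})$.
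\end{proof}

\subsection{Construction of the $L$-function}

By Lemma \ref{lem:close}, we may apply Lemma \ref{lem:absorb} to $\ell(s)=\log(H(z)/H_1(z))$ with $\Delta\asymp\LL^{-3}$. We obtain numbers $e(p)\ll\LL^{-1/2}/\log p$. Put $G(s)=\EE(s,g+e)$. By Lemma \ref{lem:model},
\[
G=G_1e^{U}\quad(\sigma\geq1-h),\qquad G(s)=\zeta(s)H(z)e^{D(s)}\quad(\sigma_0\leq\sigma\leq1),
\]
where $U$ and $D$ are holomorphic and negligible. In particular, $G\in\HH$. By \eqref{eq:zeta}, \eqref{eq:small}, \eqref{eq:Hupper}, and Lemma \ref{lem:model}, the hypotheses of Proposition \ref{prop:FE} hold with $M=\LL^2q^{\omega}Y$ and $\delta=r_1/2$. Let $L(s,\pi)\in\mathfrak{T}(m,q)$ be the resulting $L$-function. For $x=\CC^{\epsilon}$, Lemma \ref{lem:sums} gives
\[
\frac{S(x,\pi)}{x}=\frac{\zeta(6)\zeta(m-2)}{\zeta(2)\zeta(3)}\int_1^{1+\eta}\varpi_0(u)\,du+o(1).
\]
The main term is positive and does not depend on $\epsilon$, as required.

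Suppose that $1-r_1\leq\sigma\leq1$. By \eqref{eq:small} and our choice of $\nu$, the error term in Proposition \ref{prop:FE} is $O(\LL^4q^{-3\omega}\tau^{-\nu})$. Using \eqref{eq:zeta} and \eqref{eq:HH0}, we conclude that
\begin{equation}\label{eq:Lfinal}
L(s,\pi)=\zeta(s)e^{D(s)}\big(H_0(z)+O(q^{-2\omega})\big)\qquad(1-r_1\leq\sigma\leq1,~s\neq1)
\end{equation}
for a new negligible $D$. For $\sigma\geq1$, the function $L(s,\pi)$ is $\zeta(s)H_1(z)$ times the exponential of a negligible function.

\subsection{Counting the zeros}

There are no zeros with $\beta>1$. Fix a large $T_1$. We divide the zeros with $1-r\leq\beta\leq1$ into three ranges.

If $|t|\geq\sqrt{\LL}$ and $1-r_1\leq\sigma\leq1$, then $\re(\LL w(z))\ll1$ by \eqref{eq:omega}. The factors $e^{z^2}$ in $A$ and $B$ then give $H_0(z)=1+o(1)$ uniformly. By \eqref{eq:Lfinal}, there are no zeros with $|\gamma|\geq\sqrt{\LL}$.

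If $T_1\leq|t|\leq\sqrt{\LL}$, then \eqref{eq:omega} and \eqref{eq:Lfinal} show that $\log|L|\leq O(\LL t^{-2}+\log\LL)$ on the disc with center $2+it$ and radius $1+r_1$. Also, $|L(2+it,\pi)|\gg1$. By Jensen's formula, the concentric disc of radius $1+(r+r_1)/2$ contains $O(\LL t^{-2}+\log\LL)$ zeros. Covering with such discs, we find that the number of zeros with $T_1\leq|\gamma|\leq\sqrt{\LL}$ is $O(\LL/T_1)+o(\LL)$, with an implied constant independent of $T_1$.

For the remaining zeros, consider the subharmonic functions $\LL^{-1}\log|L(1-z,\pi)|$ on $\re(z)<r_1$. They are locally uniformly bounded above by \eqref{eq:convex}. For fixed $z$ with $0<\re(z)<r_1$, the bound \eqref{eq:omega} gives $|B(z)|\gg\LL^{-3}q^{-\omega}$, so the error in \eqref{eq:Lfinal} is $o(|B(z)|)$. By \eqref{eq:limit} and the Euler product, our functions converge pointwise off the imaginary axis to
\[
u(z)=\begin{cases}
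b_1\re w(z)&\text{if }\re(z)>0,\\
0&\text{if }\re(z)\leq0.
\end{cases}
\]
By Lemma \ref{lem:compact}, they converge to $u$ in $L^1_{\mathrm{loc}}$. The Riesz measure of $u$ is $\frac{b_1}{2\pi}w'(iy)\,dy$ on the imaginary axis. By \eqref{eq:mass}, the number of zeros with $|\gamma|\leq T_1$ is therefore at most $(b_1(1/k+\epsilon/2)+o(1))\LL$.

We add the three counts, let $q\to\infty$, and then let $T_1\to\infty$. With \eqref{eq:small}, this gives
\[
\limsup_{q\to\infty}\frac{\#\{\rho\colon L(\rho,\pi)=0,~\beta\geq1-r\}}{\log x}\leq(1+2\eta)\Big(\frac{r_3}{\log(1/\epsilon)}+\frac{\epsilon}{2}\Big)<\frac{(1+5\eta)r}{\log(1/\epsilon)}.
\]
This proves Theorem \ref{thm:sharp}. \qed

\begin{thebibliography}{99}

\bibitem{Alpoge}
L.~Alp\"oge.
Announcement and Lean formalization of a proof of the Riemann hypothesis for $\zeta(s)$ and Dirichlet $L$-functions, 20 November 2026, as reported in \cite{Sono}.

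\bibitem{BM}
W.~D. Banks and K.~A. Makarov.
Convolutions with probability distributions, zeros of $L$-functions, and the least quadratic nonresidue.
arXiv:1411.2009.

\bibitem{DMV}
H.~G. Diamond, H.~L. Montgomery, and U.~M.~A. Vorhauer.
Beurling primes with large oscillation.
\emph{Math. Ann.}, 334:1--36, 2006.

\bibitem{FGHT}
C.~Frechette, M.~Gerbelli-Gauthier, A.~Hamieh, and N.~Tanabe.
Large sums of Fourier coefficients of cusp forms.
Preprint, 2023.

\bibitem{Gonek}
S.~M. Gonek.
Finite Euler products and the Riemann hypothesis.
\emph{Trans. Amer. Math. Soc.}, 364:2157--2191, 2012.

\bibitem{GS}
A.~Granville and K.~Soundararajan.
Large character sums: Burgess's theorem and zeros of $L$-functions.
\emph{J. Eur. Math. Soc.}, 20:1--14, 2018.

\bibitem{Hor}
L.~H\"ormander.
\emph{The Analysis of Linear Partial Differential Operators I}.
Springer, second edition, 1990.

\bibitem{KKT}
B.~Kerr, O.~Klurman, and J.~Thorner.
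Zeros of $L$-functions and large partial sums of Dirichlet coefficients.
arXiv:2408.03938.

\bibitem{OAI}
OpenAI.
The quasi-Riemann hypothesis: a zero-free half-plane $\re(s)>7/8$.
Preprint, 30 September 2026, \texttt{github.com/openai/math}.

\bibitem{Sono}
K.~Sono.
Criteria for the quasi-Riemann hypothesis for automorphic $L$-functions.
arXiv:2612.41354.

\bibitem{Sound}
K.~Soundararajan.
Weak subconvexity for central values of $L$-functions.
\emph{Ann. of Math. (2)}, 172:1469--1498, 2010.

\bibitem{Tit}
E.~C. Titchmarsh.
\emph{The Theory of the Riemann Zeta-Function}.
Oxford University Press, second edition, revised by D.~R. Heath-Brown, 1986.

\end{thebibliography}
\end{document}
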